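# Sharp linear inviscid damping for general stably stratified monotone shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Boussinesq equations in a periodic channel, linearised at an arbitrary smooth monotone shear flow with an arbitrary smooth stable stratification. We prove that inviscid damping, at rates set by the local Richardson number $J(y)$, holds if and only if the Taylor–Goldstein Wronskian satisfies a Penrose-type condition. No smallness, convexity or support assumption is needed. The estimates are uniform across $J=0$ and $J=\frac14$, and they are attained. When the stratification reaches a wall, the vertical velocity contains an additional term governed by the Richardson number at that wall. This term is also sharp.

## 1. Introduction

The aim of this article is to determine which stably stratified monotone shear flows in a channel exhibit linear inviscid damping, and at exactly which rates. For a particular class of flows, Enciso and Nualart [EN] showed that the rates vary with the height through the local Richardson number. We replace their structural hypotheses by a single necessary and sufficient condition, and we compute the leading asymptotics of the solution.

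### 1.1. The linearised Boussinesq equations

Consider the shear $(v(y),0)$ with density $\bar\rho(y)$ in $\mathbb T\times[0,H]$. We absorb gravity into the density and put $\mathcal P=-\bar\rho'$. Our only standing assumptions are
$$v,\mathcal P\in C^\infty([0,H]),\qquad v'>0,\qquad \mathcal P\ge0 .$$
The linearised equations are
$$(\partial_t+v\partial_x)\omega=v''\partial_x\psi-\partial_x\rho,\qquad(\partial_t+v\partial_x)\rho=\mathcal P\partial_x\psi,\qquad \Delta\psi=\omega,\quad\psi|_{y=0,H}=0. \tag{1.1}$$
The velocity is $(u^x,u^y)=(-\partial_y\psi,\partial_x\psi)$. We set
$$J=\mathcal P/(v')^2,\qquad \gamma=\sqrt{\tfrac14-J},\qquad\mu=\operatorname{Re}\gamma .$$

Normal modes $e^{ik(x-ct)}\psi(y)$ solve the Taylor–Goldstein equation
$$\psi''-k^2\psi-\frac{v''}{v-c}\psi+\frac{\mathcal P}{(v-c)^2}\psi=0. \tag{TG}$$
Let $\mathcal W_k(c)$ be the value at $y=H$ of the solution with $\psi(0)=0$ and $\psi'(0)=1$. For a wall $b\in\{0,H\}$, put $d_b=\min\{1,|c-v(b)|\}$ and
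$$n_b(c)=d_b^{1/2-\mu(b)}\ \text{ if }J(b)<\tfrac14,\qquad n_b(c)=d_b^{1/2}(1+|\log d_b|)\ \text{ if }J(b)=\tfrac14 .$$
Our spectral condition is
$$J(0),J(H)\le\tfrac14,\qquad\inf_{\operatorname{Im}c>0}\frac{|\mathcal W_k(c)|}{n_0(c)\,n_H(c)}>0\quad\text{for every integer }k\ge1. \tag{SC}$$
It excludes unstable modes and neutral modes, including singular ones. It places no bound on $J$ inside the channel.

### 1.2. Main results

The $x$-averages of the data are conserved, and the trace of $\rho$ on a wall is transported without decay. We therefore always assume that both vanish. For $t\ge1$ define
$$\Lambda(t,y)=t^{\mu(y)}\min\{1+\log t,\,|\gamma(y)|^{-1}\},\qquad
\varpi_b(t)=\begin{cases}t^{-1-2\mu(b)},&J(b)<\frac14,\\ t^{-1}(1+\log t)^{-2},&J(b)=\frac14,\end{cases}$$
and $\varpi=\varpi_0+\varpi_H$. We measure the data by
$$N_s=\|\omega^0\|_{H^{-1/2}_xH^s_y}+\|\rho^0\|_{H^{1/2}_xH^{s+1}_y},\qquad a_s(y)=J(y)N_s+\|\rho^0(\cdot,y)\|_{L^2_x}\lesssim N_s ,$$
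and we write $\mathcal E_s=N_s\,t^{-\mu(y)}+a_s(y)\Lambda(t,y)$.

**Theorem A.** *Assume (SC) and let $s>2$. Uniformly in $t\ge1$ and $y\in[0,H]$,*
$$\|u^x(t,\cdot,y)\|_{L^2_x}\lesssim t^{-1/2}\mathcal E_2,\qquad\|\rho(t,\cdot,y)\|_{L^2_x}\lesssim a_2(y)\,t^{-1/2}\Lambda, \tag{1.2}$$
$$\|u^y(t,\cdot,y)\|_{L^2_x}\lesssim t^{-3/2}\mathcal E_s+\varpi(t)N_s, \tag{1.3}$$
$$\|\omega(t,\cdot,y)\|_{H^{-1}_x}+\|\partial_y\rho(t,\cdot,y)\|_{H^{-1}_x}\lesssim t^{1/2}\mathcal E_2 . \tag{1.4}$$
*Conversely, if (SC) fails, there are smooth data with $\rho^0=0$ and a height $y$ such that $\int_0^\infty\|u^y(t,\cdot,y)\|_{L^2_x}dt=\infty$. In particular, (1.3) fails.*

Applying (1.4) to $\partial_x$ of the solution gives the corresponding bound in $L^2_x$. The next theorem shows that these rates are optimal. A subscript $k$ denotes a Fourier coefficient in $x$.

**Theorem B.** *Assume (SC) and $N_2<\infty$. Fix $k\ge1$ and $y\in(0,H)$.*

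*(i) There is a solution $\Omega$ of $t^2\Omega''+J(y)\Omega=0$ such that, as $t\to\infty$,*
$$e^{ikvt}\big(\omega_k,\ \partial_y\rho_k\big)=\big(\Omega,\ v't\,\Omega'\big)+o(t^{1/2}\Lambda),\qquad e^{ikvt}\big(u^x_k,\ \rho_k\big)=\Big(\frac{\Omega}{ikv't},\ \frac{i\Omega'}k\Big)+o(t^{-1/2}\Lambda),$$
$$e^{ikvt}u^y_k=\frac{\Omega}{ik(v't)^2}+o(t^{-3/2}\Lambda)+O(\varpi).$$

*(ii) For all data outside a proper closed subspace, and all large $t$,*
$$\|u^x\|_{L^2_x}+\|\rho\|_{L^2_x}\gtrsim t^{-1/2}\Lambda,\qquad\|\omega\|_{L^2_x}+\|\partial_y\rho\|_{L^2_x}\gtrsim t^{1/2}\Lambda .$$
*If $J(y)>0$, these data include smooth ones with $\rho^0=0$, and for all of them $u_k^y\ne o(t^{-3/2}\Lambda)$.*

*(iii) If $J(b)>0$ at a wall $b$, then for every $y$ outside a discrete subset of $(0,H)$ there are smooth data with $\rho^0=0$ for which $u^y_k(t,y)\neq o(\varpi_b)$.*

Our last result concerns the verification of (SC). It involves the condition
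$$v''\le0\le J'\ \text{ on }[0,y_*],\qquad J'\le0\le v''\ \text{ on }[y_*,H],\qquad\text{for some }y_*. \tag{M}$$

**Theorem C.** *(i) If $J(0),J(H)\le\frac14$, the infimum in (SC) is positive for all large $k$.*

*(ii) Suppose that (M) holds, that $\mathcal P>0$ on $(\vartheta_1,\vartheta_2)\Subset(0,H)$, and that $\mathcal P=v''=0$ elsewhere. Then (SC) holds if and only if the Dirichlet operator*
$$-\partial_y^2+1+V_c,\qquad V_c=\frac{v''}{v-c}-\frac{\mathcal P}{(v-c)^2},$$
*is positive definite for every real $c\notin(v(\vartheta_1),v(\vartheta_2))$. This is the case if*
$$c_0^{-1}\|v'''\|_\infty+\tfrac12c_0^{-2}\|\mathcal P''\|_\infty<1,\qquad c_0=\min v' . \tag{H1}$$

*(iii) (SC) holds for $v=y$ and constant $\mathcal P\in(0,\frac14]$.*

### 1.3. Comparison with earlier work

The closest result is [EN, Theorem B]. It assumes the support conditions of Theorem C(ii), together with (M) and (H1). It also assumes that $J=\frac14$ at exactly two points and that the linearised Euler operator has no eigenvalues. The data are supported in $(\vartheta_1,\vartheta_2)$, with $\rho^0=\mathcal P\varrho^0$.

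By Theorem C such flows satisfy (SC), and the two further assumptions on the flow are superfluous. In that setting $\varpi\approx t^{-2}$ and $a_s\lesssim J$, so Theorem A gives the rates of [EN] in all four of their regimes. It also yields the following.

- The rates pass continuously to the Euler rates $t^{-1}$ and $t^{-2}$ as $J(y)\to0$. The logarithm near $J=\frac14$ saturates at $|\gamma|^{-1}$.
- Fewer derivatives of the data are needed: $s>2$ for $u^y$ and $s=2$ for $\omega$, instead of $s=3$.
- Density perturbations in unstratified regions are allowed, a case left open in [EN]. Where $J(y)=0$ and $\rho^0(\cdot,y)\ne0$, $u^x$ does not decay and $\omega$ grows linearly.
- Theorem B proves the optimality of the rates, which [EN] supports by a heuristic argument.

Spectral stability for $J\geq\frac14$ goes back to Miles [Mi] and Howard [Ho]. For the Couette flow in $\mathbb T\times\mathbb R$, the rates were predicted by Hartman [Ha] and proved by Yang and Lin [YL]. Flows close to Couette, with Richardson number above $\frac14$, were treated in [BCD] with a small loss in the exponents. For the unstratified problem see [Z, WZZ, J].

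The Couette flow in a channel was treated in [CZN] for every constant $J>0$. There the data are orthogonal to the eigenfunctions and satisfy a further orthogonality condition at the ends of the spectrum. We impose no such condition, and the term $\varpi$ appears as a result. It is $O(t^{-3/2})$ exactly when $J\le\frac3{16}$ on both walls.

Two limitations should be noted. First, our profiles are smooth, whereas [EN] states its theorem for $v\in C^4$ and $\mathcal P\in C^2$. We use finitely many derivatives but make no claim in that class. Second, when (SC) fails we do not study the solution modulo its normal modes.

### 1.4. Organization of the paper

Section 2 explains the strategy and introduces an auxiliary problem on the line. Sections 3 and 4 contain the energy and pointwise estimates for that problem. Section 5 restores the boundary conditions, and Section 6 proves the damping estimates. Section 7 treats necessity, sharpness and Theorem C.

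## 2. Main ideas and reduction to the line

We work in the time domain. For large $k$, a weighted energy estimate closes on the whole line for any profile. For bounded $k$, we invert the Laplacian by integrating from $-\infty$. After conjugation by a steep exponential, this one-sided problem obeys the same energy estimate. In both cases the boundary conditions become a $2\times2$ Volterra system, whose determinant for bounded $k$ is $\mathcal W_k$.

Several tools are borrowed. The symmetrised energy with a mixed term follows [BCD], and the arctangent ghost weight is used in [Z, BCD]. Weights with different orders at the two ends of frequency space are familiar from radial point estimates [DZ]. The commuting vector field is used as in [WZZh], and the Volterra step resembles Landau damping [MV]. In Section 7.4 we use Miles' classification of singular neutral modes [Mi] and the positivity argument of Hirota and Morrison [HM], also used in [EN].

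### 2.1. Rescaling

Fix a real number $k\ge1$. Given $h\in(0,1]$, use the variable $z=v(y)/h$ and the time $hkt$. The latter is again denoted by $t$ until the end of Section 5. Write
$$\omega_k=(v')^{3/2}W,\qquad\rho_k=ih(v')^{3/2}G,\qquad\psi_k=-h^2(v')^{-1/2}\Phi, \tag{2.1}$$
and let $D=\partial_t+iz$ and $Z=-i\partial_z$. Then (1.1) becomes
$$DW=G-ih\beta\Phi,\qquad DG=-J\Phi,\qquad(Z^2+p)\Phi=W \tag{2.2}$$
on $I=[z_0,z_H]$, where $z_b=v(b)/h$, with the boundary conditions $\Phi(z_b)=0$. Here
$$\beta=v''/(v')^2,\qquad p=h^2\big(k^2(v')^{-2}+q\big),\qquad q=(v')^{-1/2}\partial_v^2(v')^{1/2}.$$

Fix $\epsilon\in(0,\frac1{10}]$ with $\epsilon<\frac12-\mu(b)$ at each wall where $J(b)>0$. As functions of $v$, extend $J,\beta,q$ to elements of $C_c^\infty(\mathbb R)$ with $J\ge-\epsilon/12$. Extend $(v')^{-2}$ to a smooth positive function equal to $1$ outside a compact set. Extend the data by a fixed Sobolev extension operator with compactly supported values.

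### 2.2. The auxiliary problem

We consider two regimes.

- **High modes**, $k\ge k_0$. Take $h=1/k$ and $Q=Z^2+p$. For large $k_0$, $p$ is bounded below by a positive constant.
- **Low modes**, $k\le k_1$, where $k_1$ is arbitrary. Fix $h$ small, so that in particular $|p|\le\frac12$. Multiply all unknowns by $e^{-z}$. This replaces $Z^2+p$ by $Q=(Z-i)^2+p$.

In both regimes $Q=(Z-i\theta)^2+p$ with $\theta\in\{0,1\}$, and $Q^{-1}:L^2(\mathbb R)\to H^2(\mathbb R)$ is uniformly bounded. For low modes this follows from $|(\xi-i)^2|=1+\xi^2$. The auxiliary problem is
$$DW=G-ih\beta\Phi,\qquad DG=-J\Phi,\qquad\Phi=Q^{-1}W,\qquad z\in\mathbb R. \tag{2.3}$$
It is globally well posed in Sobolev spaces. Below, $h$ is sufficiently small and constants are uniform in $h$ and $k$. For low modes they may depend on $k_1$.

## 3. Energy estimates

Let $\xi$ be the frequency dual to $z$, let $r=\langle\xi\rangle$, and let $\|\cdot\|$ be the $L^2$ norm. We identify a function $w(\xi)$ with the multiplier $w(Z)$. Then $Dw=wD-w'$, so $X=Z+t$ commutes with $D$.

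A *weight* is a smooth function $w>0$ with $|w'|\lesssim w/r$. A *coefficient* is a function $A=\text{const}+A_0(hz)$, with $A_0$ in a bounded subset of $C_c^\infty$. We write $O_d(K)$ for an operator of norm $\lesssim K$ from $H^{\varsigma+d}$ to $H^\varsigma$, for all $\varsigma$ in a fixed, sufficiently large interval.

**Lemma 3.1.** *For a weight $w$, a coefficient $A$ and small $h$,*
$$wAw^{-1}=A+O_{-1}(h),\qquad Q^{-1}=r^{-2}+O_{-3}(1),\qquad wQ^{-1}w^{-1}=Q^{-1}+O_{-3}(h).$$

*Proof.* Up to a constant factor, the Fourier kernel of $wAw^{-1}-A$ is $h^{-1}(\mathcal FA_0)\big(\frac{\xi-\xi'}h\big)\big(\frac{w(\xi)}{w(\xi')}-1\big)$. The last factor is $O\big(|\xi-\xi'|\langle\xi-\xi'\rangle^C/\langle\xi'\rangle\big)$, so Young's inequality gives the first claim.

Hence $wQw^{-1}=Q+O_{-1}(h)$. A Neumann series with $w=r^\varsigma$ shows that $Q^{-1}=O_{-2}(1)$. A Neumann series with general $w$ then gives the third claim. The second follows from $Q^{-1}-r^{-2}=Q^{-1}(r^2-Q)r^{-2}$. ∎

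Let $B=AQ^{-1}$. Since $[X,A]$ is a coefficient and $[X,Q^{-1}]=-Q^{-1}[Z,p]Q^{-1}$, the lemma gives, uniformly in $t$,
$$\|r^2w[X^j,B]F\|\lesssim\sum_{i<j}\|wX^iF\|\quad(j=1,2),\qquad\|r^2w\langle X\rangle^nBF\|\lesssim\|w\langle X\rangle^nF\|\quad(0\le n\le2). \tag{3.1}$$
For non-integer $n$ we have interpolated between weighted $L^2_\xi$ spaces.

**Proposition 3.2.** *For $0\le n\le2$ and $t\ge0$, solutions of (2.3) satisfy*
$$\|r^{-1-\epsilon}\langle X\rangle^nW(t)\|\lesssim\mathsf N:=\|W^0\|_{H^{n+\epsilon}}+\|G^0\|_{H^{n+1+\epsilon}}.$$

*Proof.* By density we may take smooth data. For a large constant $L$, set
$$\sigma=\frac\xi r,\qquad m=(\xi+r)^{1/2+\epsilon}e^{L\arctan\xi},\qquad\ell=\frac{m'}m=\frac1{2r}+\ell_1,\qquad\ell_1=\frac\epsilon r+\frac L{r^2}.$$
Let $f=mr^{-1/2}W$ and $g=mr^{1/2}G$. Lemma 3.1 gives
$$Df=-\Big(\ell-\frac\sigma{2r}\Big)f+r^{-1}g+R_1f,\qquad Dg=-\Big(\ell+\frac\sigma{2r}\Big)g-Jr^{-1}f+R_2f .$$
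Here $R_1,R_2=O_{-2}(C+C_Lh)$, with $C$ independent of $L$. Define
$$\mathsf E=\|g\|^2+\langle(J+\tfrac12)f,f\rangle+\operatorname{Re}\langle\sigma g,f\rangle .$$
Since $|g|^2+\frac12|f|^2-|f||g|\ge\frac16(|f|^2+|g|^2)$, we have $\mathsf E\approx\|(f,g)\|^2$.

We differentiate $\mathsf E$. The terms containing $J$ add up to $-2\langle J\ell^{1/2}f,\ell^{1/2}f\rangle$, apart from the commutators of $J$ with $r^{-1}$, $\sigma$ and $\ell^{1/2}$. These are controlled by Lemma 3.1, using the weight $2+\sigma$ for the second. The remaining terms are diagonal in frequency. Writing $f,g$ also for their Fourier transforms, we obtain
$$\begin{aligned}\mathsf E'\le{}&-\int\frac1r\Big(|g|^2+\frac{1-\sigma}2|f|^2-(1-\sigma)\operatorname{Re}f\bar g\Big)d\xi-2\int\ell_1\Big(|g|^2+\frac12|f|^2+\sigma\operatorname{Re}f\bar g\Big)d\xi\\&-2\langle J\ell^{1/2}f,\ell^{1/2}f\rangle+(C+C_Lh)\|r^{-1}(f,g)\|^2 .\end{aligned}$$
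The first integrand is nonnegative, because $0\le\frac{1-\sigma}2\le1$. Since $J\ge-\epsilon/12$ and $\ell\le\ell_1/\epsilon$, the next two terms add up to at most $-\frac16\|\ell_1^{1/2}(f,g)\|^2$. Choose $L=6(C+1)$, and then $h$ with $C_Lh\le1$. This gives
$$\mathsf E'\le-\tfrac\epsilon6\|r^{-1/2}(f,g)\|^2 .$$

Next, $(X^jW,X^jG)$ solves (2.3) with the forcing $-\big(ih[X^j,\beta Q^{-1}]W,\ [X^j,JQ^{-1}]W\big)$. Let $f_j,g_j,\mathsf E_j$ be the corresponding quantities. The first bound in (3.1), with $w=m/r$, and the Cauchy–Schwarz inequality give
$$\mathsf E_j'\le-\tfrac\epsilon{12}\|r^{-1/2}(f_j,g_j)\|^2+C\sum_{i<j}\|r^{-1/2}f_i\|^2 .$$
By induction, $\mathsf E_j(t)\lesssim\sum_{i\le j}\mathsf E_i(0)$. As $r^{-1/2-\epsilon}\lesssim m\lesssim r^{1/2+\epsilon}$, this proves the claim for integer $n$. Interpolation gives the rest. ∎

## 4. Pointwise estimates

Fix $n\in\{2-\epsilon,2\}$ and normalise $\mathsf N\le1$. At a point $z$ with $J(z)\ge0$, set
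$$a=J(z)+|G^0(z)|,\qquad Y(t)=t^{1/2-\mu}+a\,t^{1/2}\Lambda(t).$$
Throughout, a bound stated in terms of $t\ge1$ is understood to hold for $t\le1$ with its right-hand side evaluated at $t=1$.

**Proposition 4.1.** *Uniformly in $z$,*
$$|W|+|ZG|\lesssim Y,\qquad|Z\Phi|\lesssim Y/t,\qquad|G|\lesssim a\,t^{-1/2}\Lambda,\qquad|\Phi|\lesssim Y/t^2+t^{-n}. \tag{4.1}$$
*Moreover, there is a solution $\Omega$ of $t^2\Omega''+J\Omega=0$ such that*
$$e^{izt}\big(W,\ t^2\Phi,\ -tZ\Phi,\ tG,\ -ZG\big)=\big(\Omega,\ \Omega,\ \Omega,\ t\Omega',\ t\Omega'\big)+O(t^\epsilon\log(2+t)). \tag{4.2}$$
*The constant in (4.2) depends on $J(z)$, and the logarithm can be omitted if $\frac12-\mu>\epsilon$.*

*Proof.* For $t\le1$, the solution is bounded in $H^{n+\epsilon}\times H^{n+1+\epsilon}$ and $|G|\lesssim a$. So let $t\ge1$.

*Step 1: rough bounds.* By Proposition 3.2 and (3.1),
$$\|r^{1-\epsilon}\langle X\rangle^n(A\Phi)\|\lesssim1\qquad\text{for }A\in\{1,J,\beta\}.$$
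We claim that $\|\langle X\rangle^nW(t)\|\lesssim t^{1+\epsilon}$. On the frequencies $|\xi+t|\le2t$ this is Proposition 3.2. The other frequencies lie on characteristics $\xi(t')=\eta-t'$ with $|\eta|>2t$. Along these, $X=\eta$ and $|\xi(t')|\ge t$ for $t'\le t$. Thus the $\langle\eta\rangle^n$-weighted norms of $J\Phi$ and $\beta\Phi$ on this set are $O(t^{-1+\epsilon})$. Integrating the equation for $G$, and then the one for $W$, proves the claim.

By (3.1), $|\mathcal F\Phi|$ is therefore at most
$$\min\{r^{-1+\epsilon},\,t^{1+\epsilon}r^{-2}\}\,\langle\xi+t\rangle^{-n}$$
times a function bounded in $L^2_\xi$. The Cauchy–Schwarz inequality gives, uniformly in $z$,
$$|X^2\Phi|\lesssim t^{2-n},\qquad|ZX^2\Phi|\lesssim t^{1/2+2\epsilon},\qquad|Z^2\Phi|+|XZ^2\Phi|\lesssim t^{1+\epsilon}.$$

*Step 2: localisation of the elliptic equation.* Apply the identity $tF=XF-ZF$ successively to $F=ZX\Phi$, $Z\Phi$, $X\Phi$ and $\Phi$. This gives
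$$|ZX\Phi|+|Z\Phi|\lesssim t^\epsilon,\qquad|X\Phi|+|\Phi|\lesssim t^{-1+\epsilon}.$$
We also have
$$W-Z^2\Phi=-2i\theta Z\Phi+(p-\theta)\Phi,\qquad t^2\Phi=X^2\Phi-2ZX\Phi+Z^2\Phi,\qquad tZ\Phi=ZX\Phi-Z^2\Phi .$$
Consequently
$$t^2\Phi=W+O(t^\epsilon),\qquad tZ\Phi=-W+O(t^\epsilon). \tag{4.3}$$
Returning to the same identities, we find $|Z^2\Phi|\lesssim|W|+1$ and $|XZ^2\Phi|\lesssim|XW|+t^\epsilon$. Hence $|ZX\Phi|\lesssim1+|XW|/t$, and
$$t|Z\Phi|\lesssim1+|W|+|XW|/t,\qquad t^2|\Phi|\lesssim t^{2-n}+|W|+|XW|/t. \tag{4.4}$$

*Step 3: the Euler equation.* Let $(\mathsf w,\mathsf g)=e^{izt}(W,G)$. Integrating (2.3) with $|\Phi|\lesssim t^{-1+\epsilon}$ gives $|\mathsf g|\lesssim at^\epsilon$ and $|\mathsf w|\lesssim t^\epsilon+at^{1+\epsilon}$. By (4.3), it follows that $|\Phi|\lesssim t^{-2+\epsilon}+at^{-1+\epsilon}$, and
$$\mathsf w'=\mathsf g+O(t^{-2+\epsilon}+at^{-1+\epsilon}),\qquad\mathsf g'=-J\mathsf w/t^2+O(Jt^{-2+\epsilon}). \tag{4.5}$$
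The homogeneous propagator for $(\mathsf w,t\mathsf g)$ from time $\tau$ to time $t$ is
$$T^{1/2}\begin{pmatrix}T^{-\gamma}+(\gamma-\frac12)\mathsf S&\mathsf S\\-J\mathsf S&T^{-\gamma}+(\gamma+\frac12)\mathsf S\end{pmatrix},\qquad T=\frac t\tau,\qquad\mathsf S=\frac{\sinh(\gamma\log T)}\gamma .$$
Here $|\mathsf S|+T^{-\mu}\lesssim\Lambda(t)$ and $|\gamma-\frac12|\le2J$. We apply Duhamel's formula from time $1$, with $|\mathsf w(1)|\lesssim1$ and $|\mathsf g(1)|\lesssim a$. The integrals that arise, $\int_1^\infty\tau^{-5/2+\mu+\epsilon}d\tau$ and $\int_1^\infty\tau^{-3/2+\epsilon}d\tau$, are uniformly bounded. This gives the bounds for $W$ and $G$.

Next, $DXG=-JX\Phi-[Z,J]\Phi$ gives $|XG|\lesssim1+at^\epsilon$. Then $DXW=XG+O(t^{-1+\epsilon})$ gives $|XW|\lesssim t(1+at^\epsilon)\lesssim tY$. With (4.4) and $ZG=XG-tG$, this completes (4.1).

Finally, by (4.5), the vector $(\mathsf w,t\mathsf g)$ solves a constant-coefficient system in $\log t$, with eigenvalues $\frac12\pm\gamma$ and forcing $O(t^\epsilon)$. Integrate from $t=\infty$ the components whose eigenvalue has real part greater than $\epsilon$. Integrate the remaining component, if there is one, from $t=1$. Together with (4.3), this gives (4.2). ∎

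For low modes we now undo the factor $e^{-z}$. Since $I$ is then a fixed bounded interval, Proposition 4.1 remains true on $I$.

## 5. The boundary conditions

In this section $J(0),J(H)\le\frac14$. Let $\varpi_n=\varpi+t^{-n}$, extended as a constant for $t\le1$. This function is integrable and nonincreasing, and $\varpi_n(t/2)\lesssim\varpi_n(t)$. Convolutions are in time, and $\delta_0$ is the Dirac mass at $t=0$.

### 5.1. A Volterra system

We choose two functions $e_1,e_2$ with $(Z^2+p)e_j=0$ on $I$.

- For high modes, fix $0\le S\in C_c^\infty(-1,0)$ with $S\not\equiv0$. Put $e_1=Q^{-1}[S(z-z_0)]$ and $e_2=Q^{-1}[S(z_H-z)]$.
- For low modes, let $e_1,e_2$ be the solutions of $(Z^2+p)e=0$ on $\mathbb R$ with Cauchy data $(1,0)$ and $(0,1)$ at $z=0$.

Let $(W_*,G_*,\Phi_*)$ be the auxiliary solution with the extended data. Let $(W_j,G_j,\Phi_j)$ be the one with data $(-ih\beta e_j,-Je_j)$. These data are uniformly bounded in the norm $\mathsf N$, and for them $a\lesssim J$.

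For any locally bounded $\alpha_1(t),\alpha_2(t)$, the functions
$$(W,G)=(W_*,G_*)+\sum_j\alpha_j*(W_j,G_j),\qquad\Phi=\Phi_*+\sum_j\alpha_j*(e_j\delta_0+\Phi_j) \tag{5.1}$$
solve (2.2) on $I$ with the right initial data. They are the unique solution in the channel provided that
$$\sum_j\big(e_j(z_b)\delta_0+\Phi_j(\cdot,z_b)\big)*\alpha_j=-\Phi_*(\cdot,z_b),\qquad b=0,H. \tag{5.2}$$

For $\operatorname{Im}\mathsf c>0$, set $E_j(z,\mathsf c)=e_j+\int_0^\infty e^{i\mathsf ct}\Phi_j\,dt$. Transforming (2.3) gives
$$-E_j''+pE_j+\frac{h\beta}{z-\mathsf c}E_j-\frac J{(z-\mathsf c)^2}E_j=(Z^2+p)e_j . \tag{5.3}$$
On $I$, this is (TG) in the variables (2.1), with $c=h\mathsf c$.

### 5.2. Normalisation of the traces

If $J(b)>0$, the transform of the kernel in (5.2) vanishes at $\mathsf c=z_b$, and we must divide out this zero. Fix a wall and write $\mu=\mu(b)$. For $\operatorname{Re}\lambda>0$, put
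$$\mathfrak n(\lambda)=\Big(\frac\lambda{1+\lambda}\Big)^{1/2-\mu}\ \text{ if }\mu>0,\qquad\mathfrak n(\lambda)=\Big(\frac\lambda{1+\lambda}\Big)^{1/2}\big(1+\log(1+\lambda^{-1})\big)\ \text{ if }\mu=0 .$$
Let $\kappa$ be the measure on $[0,\infty)$ with Laplace transform $1/\mathfrak n$.

**Lemma 5.1.** *Consider an auxiliary solution with $\mathsf N\lesssim1$ and a number $e=O(1)$ such that $G^0(z_b)=-J(b)e$. Let $\nu=e\delta_0+e^{iz_bt}\Phi(t,z_b)\,dt$. Then $\kappa*\nu=e\delta_0+O(\varpi_n)\,dt$.*

*Proof.* If $J(b)=0$, then $\kappa=\delta_0$ and $a=0$, and the claim is (4.1). Suppose $J(b)>0$. Then $G(t,z_b)\to0$, so the equation for $G$ shows that $\nu$ has total mass zero.

For $|d|<1$, the measure with Laplace transform $(\lambda/(1+\lambda))^d$ is
$$\kappa_d=\delta_0-\frac{\sin\pi d}\pi\Big(\int_0^1e^{-tx}\Big(\frac x{1-x}\Big)^ddx\Big)dt .$$
Its density is bounded and equals $C_dt^{-1-d}+O(t^{-2-d})$, with $C_d\ne0$ for $d\neq0$. The derivative of the density is $O(t^{-2-d})$. For $d>0$ the total mass is zero.

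Let $0<\mu<\frac12$. By (4.2),
$$\nu=A_+\kappa_{1/2-\mu}+A_-\kappa_{1/2+\mu}+\nu',\qquad A_\pm=O(1),$$
where $\nu'$ has mass zero and is a multiple of $\delta_0$ plus a density $O(\langle t\rangle^{-2+\epsilon})$. Convolution with $\kappa=\kappa_{\mu-1/2}$ turns the first two terms into $A_+\delta_0+A_-\kappa_{2\mu}$.

Let $\mathsf k$ be the density of $\kappa_{\mu-1/2}$. Up to $O(t^{-2+\epsilon})$, the density of $\kappa_{\mu-1/2}*\nu'$ is
$$\int_{[0,t]}\big(\mathsf k(t-t')-\mathsf k(t)\big)\,d\nu'(t')-\mathsf k(t)\,\nu'\big((t,\infty)\big)=O(t^{-3/2-\mu+\epsilon}),$$
as one sees by splitting at $t'=t/2$. This is $O(t^{-1-2\mu})$ by the choice of $\epsilon$.

For $\mu=0$, use $\partial_d\kappa_d|_{d=1/2}$ and $\kappa_{1/2}$ in the decomposition of $\nu$. The same argument shows that $\kappa_{-1/2}*\nu$ has transform $A\log(1+\lambda^{-1})$ plus the transform of a measure $A'\delta_0+O(\langle t\rangle^{-3/2+\epsilon})\,dt$. It remains to multiply by $\mathfrak l=(1+\log(1+\lambda^{-1}))^{-1}$.

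The function $\mathfrak l$ has one pole, at $-1/(1-e^{-1})$, and a cut along $[-1,0]$. Its jump at $-x$ is proportional to $\big((1+\log\frac{1-x}x)^2+\pi^2\big)^{-1}$. Hence $\mathfrak l$ is the transform of $\delta_0+O(\varpi_b)\,dt$. Since $\mathfrak l\log(1+\lambda^{-1})=1-\mathfrak l$, the claim follows. ∎

The lemma applies to $\Phi_j$ with $e=e_j(z_b)$. It applies to $\Phi_*$ with $e=0$, because $\rho^0$ vanishes on the walls. Convolving the row $b$ of (5.2) with $e^{-iz_bt}\kappa$, we obtain the equivalent system
$$M*\alpha=F,\qquad M=M_0\delta_0+K\,dt,\qquad|K|\lesssim\varpi_n,\qquad|F|\lesssim\mathsf N\varpi_n . \tag{5.4}$$
The transform $\widehat M(\mathsf c)=\int e^{i\mathsf ct}dM$ has entries $E_j(z_b,\mathsf c)/\mathfrak n_b$, where $\mathfrak n_b=\mathfrak n(i(z_b-\mathsf c))$. It is continuous on $\{\operatorname{Im}\mathsf c\ge0\}\cup\{\infty\}$.

### 5.3. Inversion

We use the Paley–Wiener theorem [GLS, Chapter 2, Theorem 4.1]. If $K\in L^1(0,\infty)$, $\det M_0\ne0$, and $\det\widehat M\ne0$ on the closed upper half-plane, then $M$ has a convolution inverse of finite total variation on $[0,\infty)$.

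**Lemma 5.2.** *If $M^{-1}$ has total variation $O(1)$, then $M^{-1}=M_0^{-1}\delta_0+R\,dt$ with $|R|\lesssim\varpi_n$.*

*Proof.* The function $R=-M^{-1}*KM_0^{-1}$ is bounded. Multiplication by $t$ is a derivation of the convolution algebra, so $tR=-M^{-1}*(tK)*M^{-1}$. In this triple convolution one of the three times is at least $t/3$. Therefore
$$|R(t)|\lesssim\varpi_n(t)+\Big(\frac1t\int_0^t\tau\varpi_n(\tau)\,d\tau\Big)\sup_{[t/3,t]}|R| .$$
The bracket tends to zero, since $\varpi_n$ is integrable. The last term can thus be absorbed when estimating $\sup_{t\le T}|R|/\varpi_n$, uniformly in $T$. ∎

**Proposition 5.3.** *The solution of (5.2) satisfies $|\alpha_j|\lesssim\mathsf N\varpi_n$ in two cases: uniformly for high modes, if $k_0$ is large; and for each low mode at which the infimum in (SC) is positive.*

*Proof.* By (5.4) and Lemma 5.2, it suffices to bound the total variation of $M^{-1}$.

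*Low modes.* Far to the left, $W_j=0$ and $p$ is a constant in $(0,\frac12]$. There $\Phi_j$ is a combination of $e^{\pm\sqrt pz}$. Since $e^{-z}\Phi_j\in L^2$, it vanishes there.

So $E_1,E_2$ solve the homogeneous equation (5.3) and coincide with $e_1,e_2$ far to the left. Their Wronskian is therefore $1$ for every $\mathsf c$. It follows that
$$\det\widehat M=C\,\frac{\mathcal W_k(c)}{\mathfrak n_0\mathfrak n_H},\qquad C\ne0\text{ independent of }c,\qquad|\mathfrak n_b|\approx n_b(c). \tag{5.5}$$
Also $\det M_0\ne0$, because $\partial_y^2-k^2$ has no Dirichlet kernel. The Paley–Wiener theorem applies.

*High modes.* Translate $z_0$ to the origin, remove the factor $e^{-iz_0t}$, and let $k\to\infty$. Boundedly and pointwise, $J\to J(0)$, $h\beta\to0$ and $p\to\mathsf p^2$, where $\mathsf p=1/v'(0)$. Hence $Q^{-1}$ converges strongly as a map $L^2\to H^2$.

In the unknowns $e^{izt}(W,G)$, the system (2.3) is an ODE in $L^2\times L^2$ with a uniformly bounded, strongly convergent generator. Thus $e_1$ and $\Phi_1(t)$ converge in $H^2$, locally uniformly in $t$. Their traces at $z_0$ converge. Their traces at $z_H$ tend to zero, since $z_H-z_0\to\infty$. The same holds for $j=2$ with the walls exchanged.

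By (5.4) and dominated convergence,
$$M-\operatorname{diag}\big(e^{-iz_0t}M^{(0)},\,e^{-iz_Ht}M^{(H)}\big)\to0\quad\text{in total variation},$$
where $M^{(0)}$ and $M^{(H)}$ do not depend on $k$. It is enough to invert these two scalar measures. We treat $M^{(0)}$, the other being symmetric.

Its transform is $E(0)/\mathfrak n(-i\mathsf c)$, where $E\in L^2$ solves
$$-E''+\mathsf p^2E-J(0)(z-\mathsf c)^{-2}E=S .$$
With $\mu=\mu(0)$ and $|\arg\zeta|<\pi$, the modified Bessel function $K_\mu$ has the representation [Wa, §7.3]
$$\varkappa(\zeta):=\sqrt{\frac{2\zeta}\pi}\,e^\zeta K_\mu(\zeta)=\frac1{\Gamma(\mu+\frac12)}\int_0^\infty e^{-x}x^{\mu-1/2}\Big(1+\frac x{2\zeta}\Big)^{\mu-1/2}dx .$$
The decaying homogeneous solutions are $e^{\mp\mathsf pz}\varkappa(\pm\mathsf p(z-\mathsf c))$, with Wronskian $2\mathsf p$. Hence
$$E(0)=\frac{\varkappa(-\mathsf p\mathsf c)}{2\mathsf p}\int S(z)\,e^{\mathsf pz}\varkappa(\mathsf p(\mathsf c-z))\,dz . \tag{5.6}$$

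On each closed half-plane $\pm\operatorname{Im}\zeta\ge0$, the function $\varkappa$ is continuous and tends to $1$ at infinity. The integrand in its representation takes values in one fixed closed quadrant. So $\varkappa$ takes values in that quadrant and vanishes at most at $\zeta=0$. Near that point, $|\varkappa(\zeta)|\approx\mathfrak n(|\zeta|)$.

Since $S\ge0$, the integral in (5.6) is bounded away from zero for $\operatorname{Im}\mathsf c\ge0$. Moreover $|\varkappa(-\mathsf p\mathsf c)|\approx|\mathfrak n(-i\mathsf c)|$. The Paley–Wiener theorem inverts $M^{(0)}$, and a Neumann series inverts $M$ uniformly for large $k$. ∎

## 6. Inviscid damping estimates

*Proof of (1.2)–(1.4).* Take $n=2-\epsilon$ for (1.2) and (1.4). For (1.3) take $n=2$ and $\epsilon\le s-2$, so that $\varpi_n\approx\varpi$. Fix $k_0$ as in Proposition 5.3 and take $k_1=k_0$.

We insert the bound $|\alpha_j|\lesssim\mathsf N\varpi_n$ in (5.1). The solutions with index $j$ satisfy (4.1) with $Y$ replaced by $Y_0=t^{1/2-\mu}+Jt^{1/2}\Lambda$. For a function $U\geq0$ whose values on $[t/2,t]$ are comparable,
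$$(\varpi_n*U)(t)\lesssim U(t)+\varpi_n(t)\int_0^tU . \tag{6.1}$$

For $U=Y_0$, $U=Y_0/t$ and $U=Jt^{-1/2}\Lambda$, we have $\int_0^tU\lesssim t\,U(t)\log(2+t)$. The right-hand side of (6.1) is then $O(U)$.

For $U=Y_0/t^2+t^{-n}$, the integral $\int_0^\infty U$ is bounded uniformly in $z$, because $J\lesssim\frac12-\mu$. The right-hand side of (6.1) is then $O(U+\varpi_n)$.

The remaining terms $\alpha_je_j$ and $\alpha_jZe_j$ are $O(\mathsf N\varpi_n)$, and $\varpi_n\lesssim Y_0/t$. Thus the solution in the channel satisfies (4.1), with $t^{-n}$ replaced by $\varpi_n$.

For high modes the rescaled time is the physical time. Moreover
$$\mathsf N\lesssim k\big(k^{-1/2}\|\omega_k^0\|_{H^{n+\epsilon}}+k^{1/2}\|\rho^0_k\|_{H^{n+1+\epsilon}}\big),\qquad|G^0|\approx k|\rho_k^0| .$$
By (2.1),
$$|u_k^x|\lesssim k^{-1}(|Z\Phi|+|\Phi|),\quad|u^y_k|\lesssim k^{-1}|\Phi|,\quad|\rho_k|\lesssim k^{-1}|G|,\quad|\omega_k|\lesssim|W|,\quad|\partial_y\rho_k|\lesssim|ZG|+|G| .$$
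For the finitely many low modes, the same bounds hold up to constants, and the two times are comparable. Parseval's identity concludes the proof. ∎

*Proof of Theorem B(i).* Multiply (5.1) by $e^{izt}$ and use (4.2). By dominated convergence, the parts of the convolutions in which the argument of $\alpha_j$ is at most $t/2$ give the stated expansions, with
$$\Omega=\Omega_*+\sum_j\Omega_j\int_0^\infty e^{izt}\alpha_j(t)\,dt .$$
The other parts are bounded by the last term in (6.1). For $\Phi$ this is $O(\varpi_n)$. For the other quantities it is negligible, since $t\varpi_n(t)\to0$. It remains to undo (2.1), which preserves the Euler equation. ∎

## 7. The Taylor–Goldstein equation

We now use the low-mode construction for the given $k$, with $n=2$, and return to the variables $y$ and $c$. Unless stated otherwise, $J\le\frac14$ on the walls.

The functions $E_1,E_2$ become solutions of (TG) with a constant nonzero Wronskian. Since $\Phi_j$ is integrable in time, they extend continuously to real $c$. By (TG), the convergence is locally in $C^1$ away from the critical layer $v(y)=c$. Define
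$$\psi_b=\frac{E_1(b)E_2-E_2(b)E_1}{\mathfrak n_b},\qquad\mathcal D_k=\psi_0\psi_H'-\psi_0'\psi_H .$$
Then $\psi_b$ vanishes at the wall $b$, and its coefficients come from a row of $\widehat M$. The function $\mathcal D_k$ is a nonzero multiple of $\det\widehat M$. By (5.5), the infimum in (SC) is positive exactly when $\mathcal D_k$ has no zero with $\operatorname{Im}c\ge0$.

Suppose that $\rho^0=0$ and that $\omega_k^0$ is supported in $(y,H)$. The Laplace transform of (1.1) gives, for large $\operatorname{Im}c$,
$$\widehat\psi(y,c):=\int_0^\infty e^{ikct}\psi_k(t,y)\,dt=\frac{\psi_0(y,c)}{ik\,\mathcal D_k(c)}\int_0^H\frac{\psi_H\,\omega_k^0}{v-c}\,dy',\qquad\widehat\rho=\frac{\mathcal P\widehat\psi}{v-c}. \tag{7.1}$$
If the support lies in $(0,y)$, then $\psi_0$ and $\psi_H$ are exchanged. By analyticity, (7.1) holds whenever $\operatorname{Im}c>0$, provided $\psi_k(\cdot,y)$ is bounded or integrable.

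### 7.1. Solutions near the critical layer

Let $J(y_0)>0$ and $c=v(y_0)+i\delta$ with $0\le\delta\le\frac12$. Write $\gamma=\gamma(y_0)$ and $\zeta=v-c$, with $\arg\zeta\in[-\pi,0]$.

**Lemma 7.1.** *Equation (TG) has a basis $\phi_\pm=\zeta^{1/2\pm\gamma}\chi_\pm$ with $\chi_\pm(y_0)=1$. For $\gamma=0$, the second solution is instead $\phi_-=\zeta^{1/2}(\chi_+\log\zeta+\chi_0)$ with $\chi_0(y_0)=0$.*

*As $\delta\to0$, this basis converges to a basis, locally in $C^1$ away from $y_0$. For real $\gamma$, $\phi_+$ converges at the rate $O(\delta\log^2\delta)$. At $\delta=0$, the functions $\chi$ are real if $\gamma$ is real, and $\chi_-=\overline{\chi_+}$ otherwise.*

*Proof.* Substitution in (TG) gives
$$(\zeta^{1\pm2\gamma}\chi_\pm')'=\zeta^{\pm2\gamma}F_\pm\chi_\pm,\qquad F_\pm=k^2\zeta+(\tfrac12\mp\gamma)v''-(v')^2\frac{J-J(y_0)}\zeta . \tag{7.2}$$
The functions $F_\pm$ are uniformly bounded. We solve
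$$\chi_\pm'(y)=\int_{y_0}^y\mathcal K_\pm(y,y')\chi_\pm(y')\,dy',\qquad\mathcal K_\pm=\zeta(y)^{-1\mp2\gamma}\zeta(y')^{\pm2\gamma}F_\pm(y'),\qquad\chi_\pm(y_0)=1 .$$
Since $|\zeta|\approx|y-y_0|+\delta$ and $|\operatorname{Re}\gamma|<\frac12$, the integral of $|\mathcal K_\pm|$ in $y'$ is uniformly bounded. Volterra iteration gives uniformly Lipschitz solutions. They converge as $\delta\to0$ by dominated convergence. The symmetries at $\delta=0$ are those of the kernels.

For real $\gamma$, we have $|\partial_\delta\mathcal K_+|\lesssim|\zeta(y)\zeta(y')|^{-1}$. Hence $|\partial_\delta\chi_+|\lesssim\log^2\delta$, which gives the rate.

For $\gamma=0$, define near $y_0$
$$\phi_-=\phi_+\Big(\log\zeta+\int_{y_0}^y\frac{v'(y_0)\chi_+^{-2}-v'}{\zeta}\Big),$$
where the integrand is uniformly bounded, and continue this solution by (TG). ∎

As $\delta\to0$, the solution $\phi_-$ is a combination of $E_1,E_2$ with bounded coefficients. Evaluating at $y_0$, we obtain
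$$|E_1(y_0,c)|+|E_2(y_0,c)|\gtrsim|\phi_-(y_0,c)|\approx\delta^{1/2}\Lambda(1/\delta,y_0). \tag{7.3}$$

**Lemma 7.2.** *For every $c$ with $\operatorname{Im}c\ge0$, both rows of $\widehat M$ are nonzero. Hence $\psi_0$ and $\psi_H$ are nontrivial solutions away from the critical layer.*

*Proof.* For $c\ne v(b)$, this holds because $E_1,E_2$ have nonzero Wronskian. For $c=v(b)$ and $J(b)>0$, it follows from (7.3) with $y_0=b$.

Suppose that $J(b)=0$ and that both $E_j(b,v(b))$ vanish. At this point (4.1) gives $|\Phi_j|\lesssim t^{-2}$ and $|Z\Phi_j|\lesssim t^{-1}$. So at $c=v(b)+i\delta$ we have $E_j(b)=O(\delta|\log\delta|)$ and $E_j'(b)=O(|\log\delta|)$. The Wronskian then tends to zero, a contradiction. ∎

### 7.2. Necessity of the spectral condition

Suppose first that $\mathcal D_k(c_*)=0$ with $\operatorname{Im}c_*\ge0$. Choose an interval away from the walls and from the critical layer. By Lemma 7.2, it contains a point $y$ with $\psi_0(y,c_*)\ne0$. We can also choose a smooth $\omega_k^0$, supported in this interval to the right of $y$, for which the integral in (7.1) is nonzero at $c_*$.

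If $\psi_k(\cdot,y)$ were integrable, $\widehat\psi(y,\cdot)$ would be bounded and holomorphic in the upper half-plane. This contradicts (7.1) as $c\to c_*$.

Suppose now that $J(b)>\frac14$, and let $c$ approach $v(b)$ along the real axis from outside the range of $v$. By Sturm comparison with an Euler equation, the solution defining $\mathcal W_k$ acquires arbitrarily many zeros in $(0,H)$. It has none for large $|c|$, and zeros can only enter through $y=H$. Hence $\mathcal W_k(c_*)=0$ for some real $c_*$ outside the range of $v$. The previous argument applies there, with the classical solutions vanishing at the walls in place of $\psi_0,\psi_H$.

This completes the proof of Theorem A. For every real $k\ge k_0$, the bound for $u^y_k$ was proved without (SC), and it is integrable when $\rho^0=0$. So $\mathcal D_k$ has no zeros for these $k$, which proves Theorem C(i). ∎

### 7.3. Sharpness

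*Proof of Theorem B(ii).* Call a solution $\Omega$ of the Euler equation *subdominant* if $|\Omega|+t|\Omega'|=o(t^{1/2}\Lambda)$. Every other solution satisfies $|\Omega|+t|\Omega'|\approx t^{1/2}\Lambda$, which gives the lower bounds by part (i). By Theorem A, the data with subdominant $\Omega$ form a closed subspace. We must show that it is proper.

If $J(y)=0$, then $\Omega'=-ik\rho_k^0(y)$, and this is clear.

Let $J(y)>0$ and $c=v(y)+i\delta$. Since $\mathcal D_k(v(y))\ne0$, the functions $E_j$ are combinations of $\psi_0,\psi_H$ with bounded coefficients. By (7.3), one of $\psi_0(y,c)$ and $\psi_H(y,c)$ is not $o(\delta^{1/2}\Lambda(1/\delta,y))$. Say it is the first.

Take $\rho^0=0$ and $\omega_k^0\in C_c^\infty(y,H)$ such that the integral in (7.1) is nonzero at $\delta=0$. Then $\widehat\rho(y,c)\neq o(\delta^{-1/2}\Lambda(1/\delta,y))$. Therefore $\rho_k(t,y)\ne o(t^{-1/2}\Lambda)$, and $\Omega$ is not subdominant.

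The assertion about $u_k^y$ follows from $e^{ikvt}\rho_k=-\mathcal P\int_t^\infty e^{ikvt'}u^y_k\,dt'$. ∎

*Proof of Theorem B(iii).* Let $b=0$, and apply Lemma 7.1 with $y_0=0$. The solution $\psi_0$ is proportional to $\phi_+-\varepsilon_\delta\phi_-$, where
$$\varepsilon_\delta=(-i\delta)^{2\mu(0)}\ \text{ if }J(0)<\tfrac14,\qquad\varepsilon_\delta=1/\log(-i\delta)\ \text{ if }J(0)=\tfrac14 .$$
By (SC), $\phi_+$ and $\psi_H$ are independent at $\delta=0$.

Take any $y\in(0,H)$ with $\psi_H(y,v(0))\ne0$. Choose $\omega^0_k\in C_c^\infty(0,y)$ such that, at $\delta=0$,
$$\int\frac{\phi_+\omega_k^0}{v-c}=0,\qquad\int\frac{\phi_-\omega_k^0}{v-c}\ne0 .$$
Since $\delta\log^2\delta=o(|\varepsilon_\delta|)$, formula (7.1) gives $|\widehat\psi(y,v(0)+i\delta)|\approx|\varepsilon_\delta|$. In particular, $\widehat\psi(y,v(0))=0$.

If $\psi_k(t,y)$ were $o(\varpi_0)$, it would follow that
$$|\widehat\psi(y,v(0)+i\delta)|=o\Big(\int_1^\infty\min\{1,\delta t\}\,\varpi_0(t)\,dt\Big)=o(|\varepsilon_\delta|),$$
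a contradiction. ∎

### 7.4. Verification of the spectral condition

We prove Theorem C(ii) and (iii).

*Step 1: it suffices to exclude real zeros for all real $k\ge1$.* Use a single $h$ for $k\in[1,k_0]$. The kernel $K$ depends continuously on $k$ on bounded time intervals, and so in $L^1$ by (5.4). Thus $\mathcal D_k(c)$ is jointly continuous, including at $c=\infty$, where it is nonzero. If it has no real zeros, the argument principle shows that its number of zeros does not depend on $k$. For $k=k_0$ this number is zero.

*Step 2: critical layers in the stratified region.* Assume (M). Suppose that $\mathcal D_k(v(y_0))=0$, with $y_0\in(0,H)$ and $J(y_0)>0$. At $\delta=0$, the solution $\psi_0=A\phi_++B\phi_-$ is nontrivial and vanishes at both walls. On each side of $y_0$ it is therefore a complex multiple of a real solution. On the left side, $\zeta=e^{-i\pi}|\zeta|$. Comparing the two sides gives three cases.

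- If $\gamma=i\gamma_1$ with $\gamma_1>0$, then $|A|=|B|$ and $|A|e^{\pi\gamma_1}=|B|e^{-\pi\gamma_1}$. This is impossible.
- If $0<\gamma<\frac12$, then $A\bar B$ and $A\bar Be^{-2\pi i\gamma}$ are real, so $AB=0$.
- If $\gamma=0$, then $A\bar B$ and $(A-i\pi B)\bar B$ are real, so $B=0$.

Hence $\gamma$ is real, and one of $\chi_\pm$ vanishes at both walls. However, (M) gives $F_\pm/\zeta\ge0$ on $(y_0,H]$ if $y_0\ge y_*$, and on $[0,y_0)$ if $y_0\le y_*$. Iterating (7.2) then shows that $\chi_\pm\ge1$ on that side, a contradiction.

*Step 3: the remaining real values of $c$.* In case (ii), $V_c$ is uniformly bounded when $\operatorname{Re}c\notin(v(\vartheta_1),v(\vartheta_2))$, and $n_0=n_H=1$. So the boundary value of $\mathcal W_k$ at such a real $c$ is that of a regular Sturm–Liouville problem. If $-\partial_y^2+1+V_c$ is positive definite, this value is nonzero for every $k\ge1$.

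Conversely, suppose that positivity fails for some such $c$. The lowest eigenvalue is continuous in $c$ and positive for large $|c|$, so it vanishes at some admissible $c_*$. Then $\mathcal W_1(c_*)=0$, and (SC) fails.

Taylor's formula at $\vartheta_1$ or $\vartheta_2$ bounds $|V_c|$ by the left-hand side of (H1). Hence (H1) implies positivity.

In case (iii), (M) holds. For real $c\notin[0,H]$, the function $|y-c|^{1/2}$ is a positive strict supersolution of $-\psi''+(k^2+V_c)\psi=0$, so $\mathcal W_k(c)\ne0$. At $c=0$, the solution $\psi_0$ is a multiple of $\phi_+$, and $\chi_+\ge1$ as in Step 2. So $\psi_0$ is independent of $\psi_H$, and $\mathcal D_k(0)\ne0$. The value $c=H$ is symmetric. ∎
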